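\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\quad}

\title[Finite groups acting on $S^2\times S^2$]{Finite groups acting on $S^2\times S^2$ and on $4$--manifolds with second Betti number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the finite groups acting locally linearly and orientation-preservingly on $S^2\times S^2$ are, up to isomorphism, exactly the finite groups of orientation-preserving isometries of the product of two round spheres. We also consider homologically trivial actions on closed $4$--manifolds with trivial first homology and second Betti number two. According to the intersection form, the groups that occur are the finite subgroups of $\SO(3)\times\SO(3)$, of $\U(2)$ or of $S^1\times S^1$. This completes the list of the finite groups acting homologically trivially on closed simply connected $4$--manifolds.
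\end{abstract}

\maketitle

\section{Introduction}

A basic problem about transformation groups is to decide which finite groups act on a given closed $4$--manifold, and to compare them with the groups that act in a linear way (see the survey \cite{E2}). All actions in this paper are faithful and locally linear, so smooth actions are included. For simply connected manifolds the answer depends strongly on the second Betti number $b_2$.

If $b_2=0$ the manifold is homeomorphic to $S^4$. Mecchia and Zimmermann \cite{MZ2} and Chen, Kwasik and Schultz \cite{CKS} proved that a finite group acting orientation-preservingly on $S^4$ is isomorphic to a subgroup of $\SO(5)$. If $b_2=1$, a finite group acting homologically trivially is isomorphic to a subgroup of $\mathrm{PU}(3)$, by work of Hambleton and Lee \cite{HL1} and Wilczy\'nski \cite{W1,W2}. If $b_2\geq 3$, McCooey \cite{Mc1} proved that such a group is isomorphic to a subgroup of $S^1\times S^1$.

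The case $b_2=2$, whose main example is $S^2\times S^2$, is only partly understood. McCooey \cite{Mc2} classified the groups acting pseudofreely on $S^2\times S^2$ (ie with finite singular set) and found exactly the linear ones. Using gauge theory, Hambleton and Lee \cite{HL2} showed that a finite group acting smoothly and homologically trivially on $\CP^2\#\CP^2$ is abelian of rank at most two. For general homologically trivial actions, Mecchia and Zimmermann gave a list of candidates for the nonsolvable groups, starting from the following result.

\setcounter{thm}{-1}
\begin{thm}[\cite{MZ1}]\label{thm0}
Let $M$ be a closed $4$--manifold with $H_1(M;\Z)=0$ and $b_2(M)=2$. A finite nonabelian simple group acting homologically trivially on $M$ is isomorphic to the alternating group $\A_5$.
\end{thm}

To our knowledge the solvable groups have not been determined, even for smooth homologically trivial actions on $S^2\times S^2$. In this paper we treat all finite groups. We recall that the isometry group of the product of two unit spheres is the wreath product $\Or(3)\wr\Z_2$. We denote its orientation-preserving subgroup by $\mathrm{Isom}^+(S^2\times S^2)$.

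\begin{thm}\label{thm1}
Let $M$ be a closed $4$--manifold with $H_1(M;\Z)=0$ and with the intersection form of $S^2\times S^2$. A finite group acting orientation-preservingly on $M$ is isomorphic to a subgroup of $\mathrm{Isom}^+(S^2\times S^2)$. If the action is homologically trivial, the group is isomorphic to a subgroup of $\SO(3)\times\SO(3)$.
\end{thm}

The other unimodular forms of rank two are odd. For them we determine the groups acting homologically trivially.

\begin{thm}\label{thm2}
Let $M$ be a closed $4$--manifold with $H_1(M;\Z)=0$, $b_2(M)=2$ and odd intersection form. A finite group acting homologically trivially on $M$ is isomorphic to a subgroup of $\U(2)$. If the form is definite, the group is isomorphic to a subgroup of $S^1\times S^1$.
\end{thm}

Both theorems are sharp. Indeed the connected groups $\SO(3)\times\SO(3)$, $\U(2)$ and $S^1\times S^1$ act smoothly on $S^2\times S^2$, $\CP^2\#\overline{\CP}{}^2$ and $\CP^2\#\CP^2$ respectively. Since $\U(2)$ is a subgroup of $\mathrm{PU}(3)$, the results quoted above now give the following.

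\medskip\noindent\textbf{Corollary}\quad
{\sl A finite group acts homologically trivially on some closed simply connected $4$--manifold if and only if it is isomorphic to a subgroup of $\SO(5)$, of $\mathrm{PU}(3)$ or of $\SO(3)\times\SO(3)$.}

\medskip
Our approach comes from Mecchia's study \cite{M} of finite groups acting on $3$--manifolds. There the normalizer of a periodic map whose fixed point set is a circle is read off from its action along and around the circle. This local information bounds the $2$--rank, and the whole group is then described through its nilpotent and semisimple normal subgroups. We follow the same plan with spheres in place of circles; Proposition \ref{prop2} is the analogue of \cite[Proposition 1]{M}.

In our situation the fixed point sets are never connected. To control how their components are permuted, we place them in an affine plane by means of the weights of line bundles. Such weights are classical for actions on cohomology projective spaces \cite[Chapter VII]{B}. Here the same bundles also produce homomorphisms from the group to $\SO(3)$, which solves the extension problems.

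The theorems concern the groups and not the conjugacy classes of the actions. Moreover we do not treat orientation-reversing actions, and we leave open whether every finite group acting on $S^2\times S^2$ embeds in $\Or(3)\wr\Z_2$.

\section{Preliminary results}\label{sec2}

Throughout the paper $M$ is a closed connected oriented $4$--manifold with $H_1(M;\Z)=0$, and $H=H^2(M;\Z)$ has rank two. We identify $H$ with $H_2(M;\Z)$. The finite group $G$ acts orientation-preservingly on $M$. We denote by $G_0$ the subgroup acting trivially on $H$, and by $G_1$ the subgroup of the elements $h$ that act on $H$ as a scalar $\varepsilon(h)=\pm1$.

An \emph{axis} is a $2$--dimensional component of the fixed point set of an element of prime order of $G_0$. A \emph{four-group} is a group isomorphic to $\Z_2\times\Z_2$. We regard $\Or(2)$ as a subgroup of $\SO(3)$, and we use freely that finite group actions on $S^2$ are conjugate to orthogonal ones.

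We recall some facts on Hermitian line bundles. Let a finite group $K$ act on a manifold and let $\eta\colon K\to\{\pm1\}$ be a character. The line bundles to which the action lifts, linearly or antilinearly according to $\eta$, are classified by the equivariant cohomology group $H^2_K(\,\cdot\,;\Z^\eta)$ with twisted coefficients. This follows from the equivariant exponential sequence (see \cite[Chapter V]{Gr} for the formalism).

If $Y$ is a connected manifold with $H^1(Y;\Z)=0$, then $\mathrm{Map}(Y,S^1)/S^1$ is a real vector space, so finite groups have no cohomology in positive degrees with coefficients in it. This has two consequences.
\begin{itemize}
\item Let $L_a$ be the line bundle over $M$ with Chern class $a\in H$. An extension $G_a$ of $G_1$ by the scalars $S^1$ acts on $L_a$, linearly or antilinearly according to $\varepsilon$. It is unique up to conjugation by an automorphism of $L_a$, and the same holds for subgroups of $G_1$. A \emph{lift} of an element of $G_1$ is a preimage in $G_a$.
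\item If a finite group acts, possibly up to scalars, on a trivial line bundle over $S^2$, there is a nowhere vanishing section that is invariant up to constant factors.
\end{itemize}

For commuting $g,h\in G_0$ we denote by $b_a(g,h)\in S^1$ the commutator of their lifts. On an abelian subgroup of $G_0$ this is an alternating form, which is trivial if the subgroup is cyclic or has a fixed point.

Let $g\in G_0$ have order $m$. A lift of $g$ acts by a constant on the fibres over each component of the fixed point set of $g$. For two components $\Phi$ and $\Psi$ we denote the quotient of these constants by $\delta_g(\Phi,\Psi)(a)$. It is an $m$th root of unity, independent of the lift. Both $b_a$ and $\delta_g(\Phi,\Psi)(a)$ are multiplicative in $a$. Conjugating the lifts we obtain
\begin{align}
\delta_g(h\Phi,h\Psi)^{\lambda}&=\delta_g(\Phi,\Psi)^{\varepsilon(h)} &&\text{if $h\in G_1$ and $hgh^{-1}=g^\lambda$,}\label{eq1}\\
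\delta_g(h\Phi,\Phi)(a)&=b_a(g,h) &&\text{if $h\in G_0$ commutes with $g$.}\label{eq2}
\end{align}

The description of the fixed point set in the next proposition is due to Edmonds \cite{E1}. We include a proof since we need the multiplicative structure.

\begin{prop}\label{prop1}
Let $g\in G_0$ have prime order $p$ and fixed point set $F$.
\begin{enumerate}
\item $F$ consists of four points, of a sphere and two points, or of two spheres. The class of each sphere is not divisible by $p$.
\item $\delta_g(\Phi,\Psi)\neq1$ for distinct components $\Phi$ and $\Psi$ of $F$.
\item If $F$ consists of four points, the normalizer of $\langle g\rangle$ in $G_1$ permutes them through a group of exponent at most two that acts freely.
\item Let $F=\{P,P',Q,Q'\}$ and let $a\in H$ be primitive with $a\cdot a=0$. If $\delta_g(P,P')(a)=1$, then $\delta_g(Q,Q')(a)=1$.
\item If $p=2$, then $a\cdot a\equiv\sum_\Sigma a\cdot\Sigma \pmod 2$ for all $a\in H$, where $\Sigma$ runs over the spheres in $F$.
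\end{enumerate}
\end{prop}

\begin{proof}
The integral Borel spectral sequence of $\langle g\rangle$ is concentrated in even degrees, so it collapses. Above degree four, $M$ and $F$ have the same equivariant cohomology; it vanishes in odd degrees and has order $p^4$ in even degrees. The components of $F$ are points and surfaces, orientable if $p$ is odd. By the K\"unneth formula the surfaces are spheres and the algebra $\mathcal A=H^*(F;\Z_p)$ has dimension four.

Let $u$ generate $H^2(\langle g\rangle;\Z)$. We identify $\mathcal A$ with the part of degree zero of $H^*_{\langle g\rangle}(M;\Z)[u^{-1}]$. Each lift of the action of $\langle g\rangle$ to $L_a$ has an equivariant Chern class, and dividing it by $u$ we get an element $\tilde a\in\mathcal A$. On a component $\Phi$ of $F$ it restricts to $w+(a\cdot\Phi)\,\omega_\Phi$. Here $w\in\Z_p$ is the weight of the lift over $\Phi$, and $\omega_\Phi$ is the generator of $H^2(\Phi;\Z_p)$, or zero if $\Phi$ is a point.

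By the collapse, the elements $\tilde a$ form a subspace $U$ of dimension three that contains the constants, and $\mathcal A/U\cong H^4(M;\Z_p)$. So there is a linear form $\tau$ on $\mathcal A$ with kernel $U$ and with $\tau(\tilde a\tilde c)\equiv a\cdot c \pmod p$. Since the intersection form is unimodular, $U$ generates $\mathcal A$. Hence the weights separate the components, and $U$ does not restrict to constants on any sphere. This proves (1) and (2).

By (2), $\delta_g$ places the components in an affine plane over $\Z_p$. By equation \eqref{eq1} the normalizer acts on them by homotheties and translations, so each of its elements has collinear orbits. If $F$ consists of four points, they are not collinear because $\dim U=3$. Thus no element acts as a $4$--cycle. A nontrivial homothety with centre in $F$ would permute the other three points cyclically, and again $F$ would be collinear. This proves (3).

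For (4) we choose $\tilde a\neq0$ vanishing at $P$ and $P'$. The elements of $U$ with this property form a line, and $\tilde a^2\in U$, so the nonzero values of $\tilde a$ are all equal. If $\tilde a$ vanished at three points, every product $\tilde a\tilde c$ would be a multiple of $\tilde a$, and $p$ would divide $a\cdot c$ for all $c$. Hence $\tilde a(Q)=\tilde a(Q')$.

Finally let $p=2$. The equivariant Thom class of a point of a sphere $\Sigma\subset F$ restricts to a generator of $H^4(M;\Z)$ and represents $\omega_\Sigma$ in $\mathcal A$, so $\tau(\omega_\Sigma)=1$. We get (5) by applying $\tau$ to the identity $\tilde a^2+\tilde a=\sum_\Sigma(a\cdot\Sigma)\,\omega_\Sigma$.
\end{proof}

\begin{prop}\label{prop2}
Let $\Sigma$ be an axis with $\Sigma\cdot\Sigma=r$, let $K$ be its stabilizer in $G$ and let $K_0=K\cap G_0$.
\begin{enumerate}
\item If $r$ is even, there is an embedding $(\rho,\nu)\colon K\to\SO(3)\times\Or(2)$. On $K_0$ the map $\rho$ is the action on $\Sigma$, the map $\nu$ has values in $\SO(2)$, and the stabilizer of a point of $\Sigma$ acts on the normal plane as on the fibre of $(T\Sigma)^{r/2}\otimes\nu$.
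\item If $r$ is odd, $K_0$ embeds in $\U(2)$ and acts on $\Sigma$ as on $\CP^1$.
\end{enumerate}
In both cases the pointwise stabilizer of $\Sigma$ is cyclic, and its intersection with $K_0$ is central in $K_0$. A subgroup of $K_0$ that fixes a point of $\Sigma$ embeds in $S^1\times S^1$.
\end{prop}

\begin{proof}
Let $\eta$ be the orientation character of $K$ on $\Sigma$, which is also the one in the normal direction. It is trivial on $K_0$ because the class of $\Sigma$ is nonzero. The Thom class in $H^2_K(M,M-\Sigma;\Z^\eta)$ defines an equivariant line bundle $\mathcal O(\Sigma)$ over $M$. It is equivariantly trivial outside $\Sigma$ and has degree $r$ on $\Sigma$. By local linearity, its fibre at a point of $\Sigma$ is the normal representation. In particular the pointwise stabilizer of $\Sigma$ acts faithfully on the fibres.

If $r$ is even, the bundle $\mathcal O(\Sigma)\otimes(T\Sigma)^{-r/2}$ over $\Sigma$ has degree zero, so it is given by a homomorphism $\nu\colon K\to\Or(2)$ with determinant $\eta$. We define $\rho$ as the action on $\Sigma$ multiplied by $\eta$.

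If $r$ is odd, we pull back $\mathrm{SU}(2)\to\SO(3)$ to a double cover of $K_0$. The bundle $\mathcal O(\Sigma)\otimes\mathcal O(-r)$ over $\Sigma$ is given by a character of this cover with value $-1$ on the central element $-1$. We obtain an embedding of $K_0$ in $\mathrm{SU}(2)\times_{\Z_2}S^1=\U(2)$. The last assertions follow at once.
\end{proof}

\begin{prop}\label{prop3}
The stabilizer in $G_0$ of a point is abelian of rank at most two; if it is not cyclic, one of its elements has an axis through the point. Two distinct axes of elements of the same prime order have at most one common point, and there they are transverse.
\end{prop}

\begin{proof}
Suppose that a minimal nonabelian subgroup $K$ of $G_0$ fixes a point $P$. Such a group is solvable, so $[K,K]$ contains an elementary abelian $p$--group $A$ that is a minimal normal subgroup of $K$.

Suppose that $A$ is not cyclic. Then it does not act freely on $S^3$, so one of its elements has an axis through $P$. By Proposition \ref{prop2}, $A$ has rank two and acts near $P$ by rotations of two planes. Thus exactly two of its subgroups of order $p$ have an axis through $P$. A subgroup of index at most two in $K$ preserves both axes and therefore centralizes $A$. This contradicts the minimality of $A$.

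So $A=\langle g\rangle$ has order $p$. Since $K$ is nonabelian, $P$ is an isolated fixed point of $g$, by Proposition \ref{prop2}. By Proposition \ref{prop1}(1) and (3), $K$ fixes a second isolated fixed point $Q$ of $g$. The action of $K$ lifts to every $L_a$ because $K$ has a fixed point. The element $g\in[K,K]$ then acts trivially on the fibres at $P$ and $Q$, against Proposition \ref{prop1}(2).

Hence the stabilizer is abelian. If it is not cyclic, it preserves an axis through $P$ as above, and so it has rank two.

Now let $\Sigma$ and $T$ be distinct axes of elements $n$ and $k$ of prime order $p$, with a common point. Then $k$ commutes with $n$ and rotates $\Sigma$ nontrivially. So $T$ meets $\Sigma$ transversely and only at the poles of this rotation. The constants by which a lift of $k$ acts at the two poles differ by $\zeta^{a\cdot\Sigma}$, where $\zeta$ is a primitive $p$th root of unity. If both poles were in $T$, the class of $\Sigma$ would be divisible by $p$, against Proposition \ref{prop1}(1).
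\end{proof}

The next configuration is the loop of spheres that appears in \cite{Mc1}.

\begin{prop}\label{prop4}
An elementary abelian subgroup of odd order of $G_0$ has a fixed point. If a subgroup $A\cong\Z_p\times\Z_p$ of $G_0$ has a fixed point, it has exactly four, and the axes of elements of $A$ through these points form a cycle of four spheres. Consecutive spheres meet transversely in one point and opposite spheres are disjoint.
\end{prop}

\begin{proof}
An abelian group of odd order preserves each component of the fixed point set of one of its elements of prime order, by Proposition \ref{prop1}. It has a fixed point on each of them.

If $A$ has a fixed point, exactly two axes of elements of $A$ pass through it, and each of them contains exactly two fixed points of $A$. Looking at the fixed point set of an element with an axis, we see that $A$ has two or four fixed points. Since two of these axes share at most one point, they form a cycle of length four.
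\end{proof}

\begin{prop}\label{prop5}
Let $B$ be an abelian subgroup of $G_0$ that preserves an axis $\Sigma$ and acts on it through a noncyclic group. Then some form $b_a$ is nontrivial on $B$. In particular $B$ has no fixed point.
\end{prop}

\begin{proof}
The image of $B$ in $\SO(3)$ is a four-group. Suppose that all the forms $b_a$ are trivial on $B$. Lifts of two commuting half-turns to a line bundle of odd degree anticommute, so the class of $\Sigma$ is divisible by two. By Proposition \ref{prop1}(1), $\Sigma$ is the axis of an element $n$ of odd prime order and of no involution. Thus the Sylow $2$--subgroup $V$ of $B$ is a four-group acting faithfully on $\Sigma$.

We choose an involution $v\in V$ with $\nu(v)=1$ and denote its poles on $\Sigma$ by $N$ and $N'$. Since four divides $\Sigma\cdot\Sigma$, the involution $v$ acts trivially on the normal plane at $N$, so it has an axis $T$ through $N$. A second involution $v'\in V$ exchanges $N$ and $N'$, and it preserves $T$ by equation \eqref{eq2} and Proposition \ref{prop1}(2). The element $n$ commutes with $V$ and rotates $T$ with poles $N$ and $N'$. But a rotation that exchanges the poles cannot commute with a nontrivial rotation of odd order.
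\end{proof}

\begin{prop}\label{prop6}
Let $E$ be an elementary abelian $2$--subgroup of $G_0$.
\begin{enumerate}
\item If all the forms $b_a$ are trivial on $E$, then $E$ has a fixed point.
\item The rank of $E$ is at most four. If it is four, there is a primitive class $a$ with $a\cdot a=0$ such that the radical of $b_a$ on $E$ has rank two.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) the group $E$ preserves each component of the fixed point set of any of its involutions, by equation \eqref{eq2}. By Proposition \ref{prop5} it has a fixed point on each of them.

Suppose that $E$ has rank at least four. Some involution $z\in E$ has an axis $\Sigma$. Otherwise $E$ would permute the four fixed points of an involution with noncyclic stabilizers, against Proposition \ref{prop3}. The stabilizer of $\Sigma$ in $E$ has index at most two, and it has rank at most three by Proposition \ref{prop2}. So $E$ has rank four and some $h\in E$ exchanges $\Sigma$ with a second axis $\Sigma'$ of $z$. It follows that $\Sigma\cdot\Sigma=\pm\Sigma\cdot\Sigma'=0$.

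The class of $\Sigma$ is an odd multiple of a primitive class $a$, so it defines the same form on $E$ as $a$. The stabilizer of $\Sigma$ acts on $\mathcal O(\Sigma)$, so $b_a$ is trivial on a subgroup of index two. The involution $z$ acts on $\mathcal O(\Sigma)$ by $-1$ over $\Sigma$ and trivially over $\Sigma'$, so $b_a(z,h)=-1$ by equation \eqref{eq2}. Hence the radical has rank two.
\end{proof}

We conclude the section with two constructions of homomorphisms to $\SO(3)$.

\begin{prop}\label{prop7}
Let $K\subset G_0$ be a normal subgroup of $G_1$. Suppose that $K$ is isomorphic to $\A_4$, $\Sy_4$ or $\A_5$, or that $K$ is a four-group on which $b_a$ is nontrivial. Then there is a homomorphism $\rho_K\colon G_1\to\SO(3)$ that is injective on $K$. In the first three cases it is trivial on the centralizer of $K$. In the last case it is trivial on the elements of $G_0$ whose lifts to $L_a$ commute with those of $K$.
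\end{prop}

\begin{proof}
In the first three cases we use the action on $K$ by conjugation. The automorphism group of $\A_4$ and of $\Sy_4$ is $\Sy_4\subset\SO(3)$. If $K\cong\A_5$, we have to exclude that $G_1$ induces all of $\Sy_5$. Let $h\in G_1$ normalize a subgroup of order five of $K$. Then $h^2\in G_0$ preserves an axis of this subgroup or fixes its four fixed points, so it centralizes the subgroup by Propositions \ref{prop2} and \ref{prop3}. Thus $h$ cannot induce on it an automorphism of order four.

In the last case, the lifts of the involutions of $K$ whose square is $-1$ generate a quaternion group of order eight, normal in $G_a$. Conjugation gives a homomorphism from $G_1$ to its automorphism group $\Sy_4$, with the required properties.
\end{proof}

\begin{prop}\label{prop8}
Let $\{Y,Y'\}$ be a $G_1$--invariant pair of points, or of disjoint axes over which $L_a$ is trivial. There is a homomorphism $\varphi_a\colon G_1\to\SO(3)$ that maps $G_0$ to $\Or(2)$ as follows. An element that exchanges $Y$ and $Y'$ goes to $\Or(2)-\SO(2)$. An element that preserves them goes to the quotient in $S^1=\SO(2)$ of the constants by which a lift acts over $Y$ and over $Y'$.
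\end{prop}

\begin{proof}
The group $G_a$ permutes two complex lines. They are the fibres over the two points, or the lines spanned by sections over $Y$ and $Y'$ that are invariant up to constant factors. Hence $G_1$ acts by isometries on the projective line of their direct sum, with orientation character $\varepsilon$. We multiply this action by $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We say that $G_1$ is \emph{axial} if it preserves an axis or has an orbit consisting of two disjoint axes. We call a pair of homomorphisms $G_1\to\SO(3)$ \emph{separating} if no nontrivial element of $G_0$ lies in both kernels. We first construct a separating pair, and we can suppose that $G_0$ is not trivial.

In Steps 1--3 the intersection form is either even, or it is odd and $G=G_0$ has no fixed point. The second possibility is included for use in Section \ref{sec4}.

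\step{Step 1} If $G_1$ exchanges two disjoint axes $\Sigma$ and $\Sigma'$ and preserves no axis, there is a separating pair.

\medskip
The two axes have the same class up to sign, so $\Sigma\cdot\Sigma=0$. We apply Proposition \ref{prop8} to this pair and to the class of $\Sigma$, and we denote the homomorphism by $\varphi_\Sigma$. The stabilizer of $\Sigma$ in $G_0$ acts on $\mathcal O(\Sigma)$ by the character $\nu$ over $\Sigma$ and trivially over $\Sigma'$. So the kernel $K$ of $\varphi_\Sigma$ in $G_0$ consists of the elements that preserve $\Sigma$ and satisfy $\nu=1$. It is normal in $G_1$ and acts faithfully on $\Sigma$.

If $K$ is trivial there is nothing to prove. If $K$ is a four-group, $\A_4$, $\Sy_4$ or $\A_5$, then $\varphi_\Sigma$ and $\rho_K$ form a separating pair, by Propositions \ref{prop5} and \ref{prop7}.

In the remaining cases $K$ is cyclic, or dihedral of order greater than four. We denote by $C$ its cyclic subgroup of index at most two, with $C=K$ in the cyclic case. It is normal in $G_1$ and equal to its centralizer in $K$. Let $N$ and $N'$ be the poles of $C$ on $\Sigma$. Since $\nu$ is trivial on $C$, this group fixes pointwise a surface $T$ through $N$, transverse to $\Sigma$. The surface $T$ is an axis of a normal subgroup of prime order. It is not invariant, so $G_1$ exchanges it with a disjoint axis and $\varphi_T$ is defined.

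An element of $K$ in the kernel of $\varphi_T$ preserves $T$, so it centralizes $C$ by Proposition \ref{prop2} and therefore lies in $C$. It then fixes $T$ pointwise and acts trivially on the normal planes of $T$, so it is trivial. Thus $\varphi_\Sigma$ and $\varphi_T$ form a separating pair.

\step{Step 2} Suppose that $G_1$ is not axial. Then no subgroup $\Z_p\times\Z_p$ of $G_0$ with a fixed point is normal in $G_1$. If some subgroup of prime order of $G_0$ is normal in $G_1$, there is a separating pair and one of the following holds.
\begin{enumerate}
\item[(a)] $G_0$ is a four-group on which some $b_a$ is nontrivial.
\item[(b)] $G_0$ has a nontrivial characteristic cyclic subgroup $C$ whose nontrivial elements all have the same set $\Omega$ of four fixed points. The group $C$ is the stabilizer in $G_0$ of each point of $\Omega$, the group $G_1$ permutes $\Omega$ through a group of order at most two, and either $G_0=C$ or $G_0$ is dihedral.
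\end{enumerate}

\medskip
Suppose that $\Z_p\times\Z_p$ is normal and has a fixed point, and let $\Sigma$ be a sphere in the cycle of Proposition \ref{prop4}. Its translates belong to the cycle and have the same class up to sign. If $\Sigma\cdot\Sigma=0$, no translate is consecutive to $\Sigma$, so $G_1$ is axial. If $\Sigma\cdot\Sigma\neq0$, no two translates are opposite, so the orbit consists of $\Sigma$ and one consecutive sphere. Then $\Sigma\cdot\Sigma=\pm1$ and $G_1$ fixes the common point, against our standing assumption.

Now let $\langle g\rangle\subset G_0$ be normal of prime order. It has no axis, so its fixed point set $\Omega$ consists of four points. By Proposition \ref{prop1}(3) these points have the same stabilizer $C$ in $G_0$. This group is abelian and normal in $G_1$, and it is cyclic by the first assertion. Its subgroups of prime order are normal, so each of them has fixed point set $\Omega$.

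Suppose that $|C|>2$ and let $c\in C$ have order four or an odd prime. Every $h\in G_1$ centralizes or inverts $c$, since $h^2\in C$. By equation \eqref{eq1}, a subgroup of index at most two in $G_1$ preserves $\delta_c$. If $h$ lies in this subgroup, $t=\delta_c(hP,P)$ does not depend on $P\in\Omega$, and $t^2=1$ because $h^2$ fixes $\Omega$. Thus $\delta_{c^2}(hP,P)=1$, and $hP=P$ by Proposition \ref{prop1}(2). So $G_1$ permutes $\Omega$ through a group of order at most two. The same is clearly true if $G_0=C$.

In both situations $G_1$ preserves a pair of points of $\Omega$. We apply Proposition \ref{prop8} to this pair and to the two elements of a basis of $H$. The elements of $G_0-C$ exchange the two points, so by Proposition \ref{prop1}(2) we obtain a separating pair. It embeds $G_0$ in $\Or(2)\times\Or(2)$, with $C$ going to pairs of rotations and $G_0-C$ to pairs of reflections. Hence (b) holds.

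Finally suppose that $C=\langle g\rangle$ has order two and $G_0\neq C$. For each $h\in G_0-C$, equation \eqref{eq2} gives a class $a$ with $b_a(g,h)\neq1$. In particular $h^2\neq g$, so $G_0$ is elementary abelian of order four or eight. If the order is four we are in case (a), and the homomorphism of Proposition \ref{prop7} is injective on $G_0$.

If the order is eight, the radical of a nontrivial form $b_a$ is a normal subgroup $\langle g'\rangle$ of order two. By equation \eqref{eq2}, $G_0$ permutes the four fixed points of $g'$ through a group of order at most two. So the stabilizer of these points is not cyclic, and this contradicts what we proved above, applied to $g'$.

\step{Step 3} Suppose that $G_1$ is not axial and that no subgroup of prime order of $G_0$ is normal in $G_1$. Let $S$ be the product of the minimal normal subgroups of $G_1$ contained in $G_0$. Then $S$ is the direct product of one or two such subgroups, each of which is $\A_5$ or a four-group on which some $b_a$ is nontrivial. The group $S$ contains a four-group without fixed points, and there is a separating pair.

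\medskip
Let $A$ be one of these minimal normal subgroups. If $A$ is abelian, it has no fixed point by Step 2 and Proposition \ref{prop3}, so it is a $2$--group by Proposition \ref{prop4}. The radicals of the forms $b_a$ on $A$ are normal in $G_1$, so each form is trivial or nondegenerate. By Proposition \ref{prop6}, one of them is nondegenerate and $A$ is a four-group.

If $A$ is not abelian, it is $\A_5$ or $\A_5\times\A_5$, by Theorem \ref{thm0} and Proposition \ref{prop6}(2). In the second case $G_1$ exchanges the two factors. By the Frattini argument, the normalizer of a Sylow $2$--subgroup of $A$ then acts irreducibly on this subgroup. But it preserves the radical of rank two given by Proposition \ref{prop6}(2). So $A\cong\A_5$. A four-group in $\A_5$ has no fixed point. Otherwise an element of order three normalizing it would preserve each sphere in the cycle of Proposition \ref{prop4}, and so would centralize it.

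By Proposition \ref{prop6}(2), $S$ has at most two factors. Every nontrivial normal subgroup of $G_1$ contained in $G_0$ meets $S$ nontrivially, so it suffices to separate the elements of $S$. If $\rho_A$ is not injective on $G_0$, its kernel contains a second minimal normal subgroup $A'$, and $S=A\times A'$. Then $\rho_A$ and $\rho_{A'}$ form a separating pair.

\medskip
From now on the form is even. We fix a basis $x,y$ of $H$ with $x\cdot x=y\cdot y=0$ and $x\cdot y=1$. The isometries of $H$ are $\pm1$ and $\pm$ the exchange of $x$ and $y$, so $G_1$ has index at most two in $G$.

\step{Step 4} The theorem holds if $G=G_1$.

\medskip
There is a separating pair $\rho_1,\rho_2$. This follows from Proposition \ref{prop2} if $G_1$ preserves an axis, and from Steps 1--3 otherwise. The map $h\mapsto(\varepsilon(h)\rho_1(h),\varepsilon(h)\rho_2(h))$ embeds $G$ in the orientation-preserving subgroup of $\Or(3)\times\Or(3)$, and it maps $G_0$ to $\SO(3)\times\SO(3)$.

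\step{Final step} The theorem holds if $G\neq G_1$.

\medskip
Let $s\in G-G_1$. For a homomorphism $\rho\colon G_1\to\SO(3)$ we put $\rho^s(h)=\rho(s^{-1}hs)$. It is enough to find $\rho$ such that $\rho,\rho^s$ is a separating pair. Indeed the homomorphism $G\to\Or(3)\wr\Z_2$ induced from $\varepsilon\rho$ is then injective. It has values in $\mathrm{Isom}^+(S^2\times S^2)$ because $\varepsilon(s^{-1}hs)=\varepsilon(h)$ and $\varepsilon(s^2)=1$.

\emph{Suppose first that $G_1$ is axial.} Let $\Sigma$ be the invariant axis, or one of the two exchanged axes, and let $mx+ny$ be its class. Then $\Sigma\cdot s\Sigma=\pm(m^2+n^2)\neq0$.

If $s\Sigma=\Sigma$, then $\Sigma\cdot\Sigma\neq0$, so $\Sigma$ has no disjoint translate and $G$ preserves it. By Proposition \ref{prop2}, $G$ embeds in $\SO(3)\times\Or(2)$ and we are done.

If $s\Sigma\neq\Sigma$, the two axes meet transversely in exactly one point, by Proposition \ref{prop3}. So $m^2+n^2=1$ and $\Sigma\cdot\Sigma=0$. We take $\rho=\nu$ if $G_1$ preserves $\Sigma$, and otherwise $\rho=\varphi_\Sigma$, defined as in Step 1. An element of $G_0$ in the kernels of $\rho$ and $\rho^s$ preserves $\Sigma$ and $s\Sigma$ and acts trivially on both normal planes at their common point. Hence it is trivial.

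\emph{Suppose next that we are in the situation of Step 2.} In case (a) we already have a homomorphism that is injective on $G_0$. In case (b) the set $\Omega$ is $G$--invariant, and we can split it into two $G_1$--invariant pairs that are permuted by $s$. These are the orbits of $G_1$ if it acts nontrivially on $\Omega$; otherwise $s$ acts on $\Omega$ with order at most two and the choice is clear.

We take for $\rho$ the homomorphism $\varphi_x$ of one of the pairs. Let $c\in G_0$ have prime order and lie in the kernels of $\rho$ and $\rho^s$. Then $c\in C$, and $\delta_c$ is trivial on $x$ for one pair and on $y$ for one pair. By Proposition \ref{prop1}(4) it is trivial on $x$ for both pairs. So it is trivial on $H$ for one of them, against Proposition \ref{prop1}(2).

\emph{Suppose finally that we are in the situation of Step 3.} If $S$ has a single factor $A$, then $\rho_A$ is injective on $G_0$. Otherwise $S=A\times A'$ has a Sylow $2$--subgroup $E$ that is elementary abelian of rank four. Since $S$ is normal in $G$, we can choose $s$ normalizing $E$.

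Conjugation by $s$ exchanges the forms $b_x$ and $b_y$ on $E$. By Proposition \ref{prop6}(2), their radicals $R_x$ and $R_y$ therefore both have rank two. If an involution belonged to both, $E$ would preserve each component of its fixed point set, which is impossible by Propositions \ref{prop2} and \ref{prop3}. Hence $E=R_x\times R_y$.

If $S=E$, we apply Proposition \ref{prop7} to the normal subgroup $R_y$ and the class $x$. The resulting $\rho$ is injective on $R_y$ and trivial on $R_x$, while $\rho^s$ is injective on $R_x$ and trivial on $R_y$.

If $S\neq E$, we can suppose that $A\cong\A_5$. An element of order three of $A$ normalizes $E$, and its only invariant subgroups of rank two are $E\cap A$ and $E\cap A'$. These are therefore the two radicals, so $s$ exchanges $A$ and $A'$, and we take $\rho=\rho_A$.

In both cases $\rho$ and $\rho^s$ separate the elements of $S$, and so they form a separating pair. This concludes the proof. \qed

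\section{Proof of Theorem \ref{thm2}}\label{sec4}

In this section the intersection form is odd and $G=G_0$. By Proposition \ref{prop3} we can suppose that $G$ has no fixed point.

\step{Step 1} Every involution $z\in G$ has an axis. Either its centralizer has a fixed point, or $z$ has two axes, both with odd self-intersection and both preserved by the centralizer. Abelian subgroups of even order have fixed points, and an abelian subgroup that preserves an axis acts on it through a cyclic group.

\medskip
By Proposition \ref{prop1}(5) the sum of the axes of $z$ is nonzero modulo two. If there is only one axis, the centralizer preserves it. By equation \eqref{eq2} it then preserves all the components, so it fixes the two isolated points.

If there are two axes, their classes are nonzero and distinct modulo two. So they cannot be exchanged, and they form an orthogonal basis of $H/2H$. Hence their self-intersections are odd. An abelian subgroup of $\U(2)$ has a fixed point on $\CP^1$, and the last assertions follow from Propositions \ref{prop2} and \ref{prop5}.

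\step{Step 2} Either $G$ preserves an axis, or the form is indefinite and $G$ is dihedral, or $G$ is dihedral of order $2m$ with $m>1$ odd. In each case $G$ embeds in $\U(2)$.

\medskip
Suppose that $G$ is not axial. By Step 1 every four-group has a fixed point, so we are in case (b) of Step 2 of Section \ref{sec3}. The subgroup $C$ has odd order since involutions have axes, and $G\neq C$. So $G$ is dihedral of order $2m$, with $m>1$ odd.

Suppose that $G$ exchanges two disjoint axes and preserves no axis. These axes have self-intersection zero, so the form is indefinite. We use the notation of Step 1 of Section \ref{sec3}. If $K$ is trivial, $\varphi_\Sigma$ embeds $G$ in $\Or(2)$ and $G$ is dihedral. Otherwise $K$ contains no four-group, by Step 1, so the axis $T$ is defined.

Both $\Sigma$ and $T$ have self-intersection zero. In an odd unimodular lattice of rank two this implies that $\Sigma\cdot T$ is even, so $T$ meets $\Sigma$ in both poles $N$ and $N'$. Hence the two axes have the same stabilizer $D$, of index two. The pair $\varphi_\Sigma,\varphi_T$ embeds $G$ in $\Or(2)\times\Or(2)$, with $D$ going to pairs of rotations and $G-D$ to pairs of reflections.

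The abelian group $D$ acts on $\Sigma$ through a cyclic group, so it fixes $N$. If $D$ contained $\Z_q\times\Z_q$ for a prime $q$, then $\Sigma$ and $T$ would be axes of elements of order $q$ with two common points, against Proposition \ref{prop3}. So $D$ is cyclic and $G$ is dihedral.

Dihedral groups are subgroups of $\Or(2)\subset\U(2)$. It remains to consider the case where $G$ preserves an axis $\Sigma$. If $\Sigma\cdot\Sigma$ is odd we apply Proposition \ref{prop2}. If it is even, $G$ embeds in $\SO(3)\times S^1$. Its image in $\SO(3)$ contains no four-group, since the preimage of such a subgroup would be abelian. The image is not cyclic, so it is a dihedral group $\Delta$ of twice odd order. As $\Delta\subset\Or(2)$ has trivial centre, $\Delta\times S^1$ embeds in $\U(2)$.

\step{Final step} The form is not definite.

\medskip
Suppose that the form is positive definite; we can arrange this by changing the orientation. Then every axis meets each of its translates. By Step 1 and Proposition \ref{prop3}, every involution commutes with all its conjugates. This excludes the dihedral groups of order $2m$ with $m>1$ odd. So $G$ preserves an axis $\Sigma$, and its image in $\SO(3)$ is not cyclic.

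We claim that some element $w$ of order $2^j\geq4$ acts on $\Sigma$ as a half-turn. If the image is dihedral of twice odd order, we lift a half-turn to an element whose order is a power of two. It does not commute with all its conjugates, so it is not an involution. Otherwise the image contains a four-group. Its preimage is nilpotent, and it is nonabelian by Step 1. So there are noncommuting elements $w_1$ and $w_2$ in its Sylow $2$--subgroup, and one of $w_1$, $w_2$ and $w_1w_2$ is not an involution. This proves the claim.

The involution $z$ of $W=\langle w\rangle$ fixes $\Sigma$ pointwise and is central in $G$. By Step 1 it has a second invariant axis $\Sigma'$, and $r=\Sigma\cdot\Sigma$ and $r'=\Sigma'\cdot\Sigma'$ are odd. They are sums of two squares, so $r\equiv r'\equiv1\pmod 4$. Each of the two axes gives an embedding of $G$ in $\U(2)$, which is irreducible because $G$ has no fixed point. The first embedding shows that $w^2$ is central and $w$ is not. Hence $w$ acts as a half-turn also on $\Sigma'$.

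Let $u$ generate $H^2(W;\Z)\cong\Z_{2^j}$, and let $\sigma,\sigma'\in H^2_W(M;\Z)$ be the Chern classes of $\mathcal O(\Sigma)$ and $\mathcal O(\Sigma')$. The Borel spectral sequence of $W$ collapses, the two axes span a subgroup of odd index in $H$, and $r'\sigma^2-r\sigma'^2$ restricts to zero in $H^4(M;\Z)$. Therefore
\begin{equation}\label{eq3}
r'\sigma^2-r\sigma'^2=\alpha\,u\sigma+\alpha'u\sigma'+\gamma\,u^2
\end{equation}
for some integers $\alpha$, $\alpha'$ and $\gamma$.

We write $\Sigma$ as the projective line of a representation $V$ of $W$, and we denote by $\xi$ the Chern class of $\mathcal O(1)$. Since $r$ is odd, we can twist $V$ by a character so that $\sigma$ restricts to $r\xi$. The class $\sigma'$ restricts to zero on $\Sigma$, and $\xi^2=-c_1(V)\xi-c_2(V)$. Restricting equation \eqref{eq3} to $\Sigma$ we get $\gamma u^2=-r'r^2c_2(V)$. In the same way $\Sigma'$ gives a representation $V'$ with $\gamma u^2=rr'^2c_2(V')$. Thus
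\[
r\,c_2(V)+r'c_2(V')=0\quad\text{in } H^4(W;\Z)\cong\Z_{2^j}.
\]

The weights of $V$ are $m$ and $m+2^{j-1}$, where $m$ is odd because $z$ acts by $-1$ on the normal planes of $\Sigma$. So $c_2(V)=m(m+2^{j-1})u^2$, and the coefficient is congruent to $1+2^{j-1}$ modulo four. The same holds for $V'$. We obtain $r+r'\equiv0\pmod 4$, which is a contradiction.

Hence, if the form is definite, $G$ has a fixed point and embeds in $S^1\times S^1$. This concludes the proof. \qed

\end{document}
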